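# Kummer theory without roots of unity by a Lagrange resolvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an odd prime power $q$, Mináč and Wadsworth determined which field extensions are classified by $F^*/F^{*q}$ when $F$ need not contain the $q$-th roots of unity. We give a short direct proof of their theorem. It uses only the Galois correspondence, simultaneous diagonalization, and the existence of a primitive root modulo $q^2$. The main step is an explicit identity that writes an eigenvector as a sum of $q$-th roots of elements of $F$.

## 1. Introduction

Let $p$ be an odd prime, let $q=p^n$ with $n\ge1$, and let $F$ be a field of characteristic different from $p$. All extensions lie in a fixed separable closure of $F$. Let $\mu=\mu_q$ be the group of $q$-th roots of unity and put $M=F(\mu)$. The cyclotomic character $\alpha$ is defined by $g(\zeta)=\zeta^{\alpha(g)}$ for $\zeta\in\mu$.

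Call a field $K\supseteq M$ **admissible** (over $F$) if $K/F$ is Galois, the group $A=\operatorname{Gal}(K/M)$ is abelian of exponent dividing $q$, and
$$
gag^{-1}=a^{\alpha(g)}\qquad\text{for all } g\in\operatorname{Gal}(K/F),\ a\in A .
$$
Infinite extensions are allowed. We identify subgroups of $F^*/F^{*q}$ with groups $U$ such that $F^{*q}\subseteq U\subseteq F^*$, and we write $U^{1/q}=\{x: x^q\in U\}$.

**Theorem** (Mináč–Wadsworth [MW, Theorem 1.13]). *The maps*
$$
U\longmapsto M(U^{1/q}),\qquad K\longmapsto F^*\cap K^{*q}
$$
*are mutually inverse bijections between the subgroups of $F^*/F^{*q}$ and the admissible fields.*

This is the main classification theorem of [MW], whose arXiv numbering we follow. We prove it in §2. In §3, which §2 does not use, we deduce its complements and its twisted version. We do not treat the separate results of [MW] on division algebras and valuations.

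### Previous work

For $\mu\subseteq F$ the theorem is classical Kummer theory. The general proof in [MW] has three stages.

1. A computation of cyclotomic degrees and norms, together with the Herbrand quotient, shows that $H^1$ and $H^2$ of $\operatorname{Gal}(M/F(\mu_p))$ with coefficients in $\mu$ vanish.
2. Hilbert's Theorem 90 and the Hochschild–Serre five-term sequence give $F^*/F^{*q}\cong(M^*/M^{*q})^{\operatorname{Gal}(M/F)}$. The layers $M/F(\mu_p)$ and $F(\mu_p)/F$ are treated separately.
3. Equivariant Kummer theory over $M$ and a duality lemma for profinite groups translate this isomorphism into a statement about fields.

The vanishing in stage 1 is also available in [NSW, Chapter IX, §1], and [GGR, §2.2] obtains it by a short direct computation. Substituting this computation gives the simplest earlier proof that I know. It still needs stages 2 and 3.

Galois extensions generated by radicals were also studied by Baer [B], using crossed characters, and by Zordan [Z], who considers the relations $gag^{-1}=a^{\alpha(g)}$ for finite extensions. I have seen only the opening portions of these two works, so my comparison is with the proof just described.

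### What is new

The contribution is the proof. Its core is the identity
$$
qx=\sum_{\eta\in\mu}\ \sum_{i=0}^{e-1}\eta^{\,1+r+\cdots+r^{i-1}}\,\sigma^i(x).
$$
Here $x$ is an eigenvector for $A$, the automorphism $\sigma$ lifts a generator $\zeta\mapsto\zeta^r$ of $\operatorname{Gal}(M/F)$, and every inner sum has its $q$-th power in $F$.

The point is to take $e$ to be the period modulo $q$ of the *exponents*, rather than the degree $[M:F]$. With this choice every inner sum telescopes, so there is no $H^2$ obstruction to remove. The inner sums add up to $qx$, so no nonvanishing theorem is needed either.

The proof does not use cohomology, Hilbert 90, duality, or classical Kummer theory, which it reproves as a special case. It has no case distinctions and does not pass through $F(\mu_p)$.

Several ingredients are classical. The inner sum has the shape of the resolvents of Lagrange and Hilbert. Suárez-Álvarez [SA] uses diagonalization in place of Hilbert 90 when $\mu\subseteq F$. Choosing $r$ with $r^{[M:F]}\not\equiv1\pmod{pq}$ is a familiar normalization in constructions of cyclic extensions; compare [Sa, §2]. The short calculation that opens Step 4 is the usual one behind the vanishing of $H^1$.

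## 2. Proof of the theorem

Call a nonzero element $x$ a **radical** if $x^q\in F$. Every $F$-automorphism multiplies a radical by an element of $\mu$. The *$p$-part* of a nonzero integer is the largest power of $p$ dividing it.

### The exponents

Put $d=[M:F]=|\operatorname{im}\alpha|$. Since $p$ is odd, $(\mathbb Z/q^2)^*$ is cyclic. Choose a positive integer $r$ that generates the inverse image of $\operatorname{im}\alpha\subseteq(\mathbb Z/q)^*$ in this group. For every divisor $w$ of $q$, the integer $r$ also generates the inverse image in $(\mathbb Z/qw)^*$. Hence
$$
r\text{ has order } dw \text{ modulo } qw. \tag{1}
$$
Taking $w=1$ and $w=p$ shows that the $p$-part of $r^d-1$ is exactly $q$. So the $p$-part $u$ of $r-1$ divides $q$. Put
$$
e=du,\qquad [i]=1+r+\dots+r^{i-1}=\frac{r^i-1}{r-1}.
$$
Then $[0]=0$ and $[i+1]=1+r[i]$. By (1) with $w=u$,
$$
q\mid[i]\iff qu\mid r^i-1\iff e\mid i. \tag{2}
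$$

### Step 1. The field $K=M(U^{1/q})$ is admissible

It is the splitting field over $F$ of the separable polynomials $X^q-b$ with $b\in U$, so it is Galois over $F$. The group $A$ acts on each $x\in U^{1/q}$ through a character $\chi\colon A\to\mu$. Thus $A$ is abelian of exponent dividing $q$. For $g\in\operatorname{Gal}(K/F)$ and $a\in A$ we have $g^{-1}x\in Mx$, and therefore
$$
gag^{-1}x=g\bigl(\chi(a)\,g^{-1}x\bigr)=\chi(a)^{\alpha(g)}x=a^{\alpha(g)}x .
$$
These elements $x$ generate $K$, so $gag^{-1}=a^{\alpha(g)}$.

### Step 2. Eigenspaces

Now let $K$ be any admissible field. For a character $\chi\colon A\to\mu$, put
$$
K_\chi=\{x\in K: ax=\chi(a)x\text{ for all }a\in A\}.
$$
Every element of $K$ has a finite $A$-orbit. On the $M$-span of this orbit, $A$ acts by commuting linear operators killed by $X^q-1$, which has $q$ distinct roots in $M$. Simultaneous diagonalization gives
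$$
K=\bigoplus_\chi K_\chi. \tag{3}
$$

Choose $\sigma\in\operatorname{Gal}(K/F)$ with $\alpha(\sigma)\equiv r\pmod q$. Then $\sigma$ and $A$ generate $\operatorname{Gal}(K/F)$, and $\sigma a=a^r\sigma$ for $a\in A$. This relation has two consequences:
$$
\sigma K_\chi\subseteq K_\chi,\qquad \sigma^e=1. \tag{4}
$$
For the first, let $x\in K_\chi$. Then $a^r\sigma x=\sigma ax=\chi(a^r)\,\sigma x$, and $a\mapsto a^r$ is a bijection of $A$. For the second, $\sigma^d$ lies in $A$ and commutes with $\sigma$, so $(\sigma^d)^r=\sigma^d$. Its order therefore divides $\gcd(r-1,q)=u$.

### Step 3. Every admissible field is generated by radicals

For $x\in K_\chi$ and $\eta\in\mu$, put
$$
y_\eta=\sum_{i=0}^{e-1}\eta^{[i]}\,\sigma^ix\ \in K_\chi .
$$
By (2) and (4), $\eta^{[e]}\sigma^ex=x$. Hence
$$
\eta\,\sigma(y_\eta)=\sum_{i=0}^{e-1}\eta^{[i+1]}\,\sigma^{i+1}x=y_\eta .
$$
Thus $y_\eta^q$ is fixed by $\sigma$. It is also fixed by $A$, because $y_\eta\in K_\chi$. So $y_\eta^q\in F$.

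The sum $\sum_{\eta\in\mu}\eta^j$ equals $q$ if $q\mid j$, and is zero otherwise. By (2), the only $i$ with $0\le i<e$ and $q\mid[i]$ is $i=0$. Therefore
$$
x=\frac1q\sum_{\eta\in\mu}y_\eta . \tag{5}
$$
By (3) and (5), every element of $K$ is a sum of radicals lying in $K$. In particular, $K=M(U^{1/q})$ for $U=F^*\cap K^{*q}$.

### Step 4. The field $K=M(U^{1/q})$ determines $U$

We first show that
$$
\text{every radical } z\in M \text{ lies in } \mu F^*. \tag{6}
$$
Write $\sigma z=\eta z$ with $\eta\in\mu$. Then $z=\sigma^dz=\eta^{[d]}z$. The $p$-part of $[d]$ is $q/u$, so $\eta^{q/u}=1$. Since $\mu$ is cyclic of order $q$ and $\gcd(r-1,q)=u$, we have $\eta=\xi^{r-1}$ for some $\xi\in\mu$. Now $z/\xi\in M$ is fixed by $\sigma$, so it lies in $F$. This proves (6).

Let $y\in K$ be a radical. The group $U^{1/q}$ spans $K$ over $M$, and its elements, like $y$, are eigenvectors for $A$. Since the sum (3) is direct, $y$ lies in the same eigenspace as some $x\in U^{1/q}$. Then $y/x$ is a radical fixed by $A$, so it lies in $M$. By (6),
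$$
y^q\in x^qF^{*q}\subseteq U.
$$
Hence $F^*\cap K^{*q}=U$. Together with Steps 1 and 3, this proves the theorem. ∎

**Example.** Take $F=\mathbb Q(\mu_3)$, $q=9$ and $K=\mathbb Q(\mu_{27})$. Then $d=3$, and we may take $r=4$, so $e=9$. Every choice of $\sigma$ has order $9$, so $\sigma^d\neq1$. The exponents $[0],\dots,[8]$ are $0,1,5,3,4,8,6,7,2$ modulo $9$.

When $\mu\subseteq F$, one has instead $e=q$ and $[i]\equiv i\pmod q$, and $y_\eta$ is the ordinary Lagrange resolvent.

## 3. Complements

### 3.1. Degree and duality

Let $K=M(U^{1/q})$ and consider the pairing
$$
A\times U/F^{*q}\to\mu,\qquad (a,x^q)\mapsto a(x)/x .
$$
Its left kernel is trivial because the elements $x$ generate $K$. Its right kernel is trivial by (6). So if $U/F^{*q}$ is finite, the pairing is perfect and $[K:M]=|U/F^{*q}|$. Passing to the limit over finite subgroups gives $A\cong\operatorname{Hom}(U/F^{*q},\mu)$ in general.

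Both bijections of the theorem preserve inclusions, so they are lattice isomorphisms. This recovers [MW, Remark 1.14(a)].

### 3.2. Descent of power classes

The isomorphism
$$
F^*/F^{*q}\cong(M^*/M^{*q})^{\operatorname{Gal}(M/F)},
$$
on which the original proof rests, is now a consequence. Injectivity is (6).

For surjectivity, suppose that $x^q\in M^*$ has an invariant class. Then every $F$-conjugate of $x$ lies in $Mx$. So $M(x)/F$ is Galois, and the calculation in Step 1 shows that $M(x)$ is admissible. By (5), some $y_\eta$ is nonzero. It lies in the same eigenspace as $x$, so $y_\eta/x\in M^*$. Thus $y_\eta^q\in F^*$ is an explicit representative of the class of $x^q$.

### 3.3. The prime 2

The following criterion agrees with the known exception to cohomological vanishing [NSW, Chapter IX, §1]. It includes the case $\mu_4\subseteq F$ noted in [MW, Remark 1.14(d)].

**Proposition.** *Let $q=2^n\ge4$ and $\operatorname{char}F\ne2$. The conclusion of the theorem holds if and only if $-1\notin\operatorname{im}\alpha$.*

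*Proof.* We used that $p$ is odd only to know that the inverse image of $\operatorname{im}\alpha$ in $(\mathbb Z/q^2)^*$ is cyclic. For $q=2^n$, a noncyclic subgroup of $(\mathbb Z/q^2)^*$ contains all three elements of order $2$, including $-1$. So §2 applies unchanged when $-1\notin\operatorname{im}\alpha$.

Suppose that $\alpha(g)=-1$. Then $g$ generates $\operatorname{Gal}(F(\mu_4)/F)$. Let $\varepsilon$ generate $\mu\cap F(\mu_4)$, and put $z=1+\varepsilon\neq0$. Since $gz=\varepsilon^{-1}z$, the element $z\in M$ is a radical. If $z=\xi f$ with $\xi\in\mu$ and $f\in F^*$, then $\xi\in\langle\varepsilon\rangle$ and $\varepsilon=\xi^2$. This is impossible for a generator of a nontrivial $2$-group. Thus $z^q\notin F^{*q}$, although $M(z)=M$. ∎

### 3.4. The twisted classification

Let $p$ be odd again, and write $\Gamma_k$ for the absolute Galois group of a field $k$. Let $F(p)$ be the maximal Galois pro-$p$ extension of $F$, and put
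$$
P=\operatorname{Gal}(F(p)/F),\quad L=F(\mu_p),\quad E=M\cap F(p),\quad J=F(p)L .
$$
Factor $\alpha=\theta\beta$, where $\theta$ has order dividing $p-1$ and $\beta$ has $p$-power order. Their kernels in $\Gamma_F$ are $\Gamma_L$ and $\Gamma_E$. Let $\tilde\mu$ be the group $\mu$ with Galois action through $\beta$, and put
$$
W=\{b\in L^*/L^{*q}: gb=b^{\theta(g)}\text{ for all }g\in\Gamma_F\}.
$$

**Corollary** ([MW, Theorems 2.3(i) and 2.7]). *We have $H^1(P,\tilde\mu)\cong W$. The subgroups of this group correspond bijectively to each of the following families:*

*(a) the fields $T\subseteq J$ that are Galois over $F$ and admissible over $L$;*

*(b) the abelian extensions $S/E$ of exponent dividing $q$ that are Galois over $F$, with $\operatorname{Gal}(E/F)$ acting on $\operatorname{Gal}(S/E)$ through $\beta$.*

*Proof.* The identification of $H^1$ is standard, and it is our only use of cohomology. A continuous cocycle $c\colon\Gamma_F\to\tilde\mu$ defines a homomorphism $(c,\beta)$ into the finite $p$-group $\mu\rtimes\operatorname{im}\beta$, so it factors through $P$. Since $p\nmid[L:F]$, restriction gives
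$$
H^1(P,\tilde\mu)=H^1(\Gamma_F,\tilde\mu)\cong H^1(\Gamma_L,\tilde\mu)^{\operatorname{Gal}(L/F)}.
$$
The module $\tilde\mu$ is $\mu$ twisted by $\theta^{-1}$, which is trivial on $\Gamma_L$. So the Kummer isomorphism $H^1(\Gamma_L,\mu)\cong L^*/L^{*q}$ identifies the last group with $W$.

Apply the theorem over $L$, and let $V\subseteq L^*/L^{*q}$ correspond to $T$. Choose $\tau\in\Gamma_E$ whose restriction generates $\operatorname{Gal}(M/E)$. It also generates $\operatorname{Gal}(L/F)$, and $\alpha(\tau)=\theta(\tau)$.

For $b\in L^*/L^{*q}$, let $\chi_b\colon\Gamma_M\to\mu$ be the character by which $\Gamma_M$ acts on a $q$-th root of $b$. The homomorphism $b\mapsto\chi_b$ is injective by (6) over $L$, and
$$
\chi_{\tau b}(\tau a\tau^{-1})=\chi_b(a)^{\theta(\tau)}\qquad(a\in\Gamma_M).
$$
Hence $b\in W$ if and only if $\chi_b$ kills every commutator $\tau a\tau^{-1}a^{-1}$. So $V\subseteq W$ if and only if these commutators fix $T$. Since $\tau$ and $\Gamma_M$ generate $\Gamma_E$, and $T/M$ is abelian, this says that $T/E$ is abelian Galois.

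If $T/E$ is abelian Galois, then $T$ is Galois over both $E$ and $L$, hence over $E\cap L=F$. Primary decomposition gives $T=SL$, where $S$ is the maximal pro-$p$ subextension of $T/E$. By uniqueness, $S$ is Galois over $F$. Hence $S\subseteq F(p)$, and $T$ belongs to (a).

Conversely, $\operatorname{Gal}(J/F)=P\times\operatorname{Gal}(L/F)$. So for $T$ in (a), the group $\operatorname{Gal}(T/E)\cong\operatorname{Gal}(T/M)\times\operatorname{Gal}(L/F)$ is abelian. Thus the subgroups of $W$ correspond exactly to the fields in (a).

Finally, every field in (b) lies in $F(p)$. The same product decomposition matches (a) with (b) through $T=SL$ and $S=T\cap F(p)$, because $\alpha=\beta$ on $\Gamma_L$. ∎
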